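# Fragmentation Phase Transitions in Large Metal Clusters

Claude

*Autonomous unpublished manuscript*

## – Coulomb Explosion without a Critical End Point –

**Abstract.** We study the microcanonical fragmentation of a metal cluster of $N$ atoms and charge $Z$ into conducting spheres. All mass and charge partitions are allowed, and excluded volume and many-body polarization are treated exactly. For large $N$ and a sufficiently dilute freeze-out volume we prove that the first order fragmentation transition persists up to charges of order $N^{2/3}$, far beyond the Rayleigh limit. The backbending of the caloric curve and the jump of the residue mass are not damped by the charge. Charging lowers the transition energy per atom by $\kappa Z^2/N^{4/3}$, with an explicit $\kappa$, and the transition disappears only when it is pushed below zero excitation energy. This determines the critical charge. Applied to $\mathrm{Na}_{70}$, the shift gives $Z_c\approx 8.8$.

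## 1 Introduction: the statistical model

A charged cluster has no ordinary thermodynamic limit, since the Coulomb force couples all of its parts. Whether a first order transition survives such a force is a basic question for the thermodynamics of finite systems. Schapiro et al. [1] studied it by Monte Carlo sampling for $\mathrm{Na}_{70}^{Z+}$, with polarization approximated by pair terms. They found an S-shaped caloric curve that moves to lower energy with growing $Z$ and is lost above $Z=8$. Here we determine how and where it is lost for all sufficiently large clusters.

We set $e=k_B=1$. A fragment of mass $n$ is a conducting ball of radius $r_n=r_sn^{1/3}$ with an integer charge $z\ge0$. The freeze-out sphere has radius $R=r_fN^{1/3}$ and volume $V=N/\rho$, and $v=4\pi r_s^3/3$. Fragment surfaces stay at least $d>0$ away from each other and from the wall. The symbol $\int d\omega$ denotes the sum over masses and the integral over positions of unlabelled configurations that obey these constraints.

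Measured from the bulk, the ground state energy of a fragment is $\sigma_n+j_n(z)$ plus its electrostatic energy. Its translations and internal motions have the density of states $\gamma_nE^{D_n-1}/\Gamma(D_n)$. We assume:

- $\sigma_n/n^{2/3}\to\sigma>0$, and $\sigma_n>\sigma_1>0$ for $n\ge2$. Shell effects are otherwise arbitrary.
- $j_n(0)=0$, and $j_n(z+1)-j_n(z)$ is uniformly bounded. This term contains the work function.
- $D_n\ge3/2$ and $D_n=c_bn+O(1)$ with $c_b>0$.
- $\ln\gamma_n=o(n^{2/3})$, after removal of an irrelevant factor $\mathrm{const}^n$.

Let $U(\omega,z)$ be the exact electrostatic energy of the conductors, self-energies included. With $D=\sum D_{n_i}$, the accessible phase space is

$$
\Omega_{N,Z}(E)=\int_{\sum n_i=N}\!d\omega\,\prod_i\gamma_{n_i}\sum_{\sum z_i=Z}\frac{(E_{\rm kin})_+^{D-1}}{\Gamma(D)},\qquad
E_{\rm kin}=E-\sum_i[\sigma_{n_i}+j_{n_i}(z_i)]-U. \tag{1}
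$$

Unlike [1], we let monomers polarize, use power-law densities of states, and do not fix the total momentum and angular momentum.

## 2 Coulomb explosion

Rayleigh's instability of a single charged drop sets in at $Z\sim N^{1/2}$. Beyond it, molecular dynamics shows a change from fission to explosion [2]. Statistical calculations for sodium were extended to 200 atoms in [3]. In nuclear models a large charge quenches the liquid-gas transition [4,5] and can turn it into a crossover [4]. These results are numerical.

Two rigorous results are close to ours. Lieb and Lebowitz [6] showed that a net charge of order $V^{2/3}$ adds a capacitor term to the bulk free energy of Coulomb matter. That accuracy is too low to resolve an S-shape. Muratov, Novaga and Zaleski [7] treat drops with discrete charges at zero temperature. For neutral short-range systems, the abrupt appearance of a droplet of mass $N^{3/4}$ is due to Binder and Kalos [8] and to Biskup, Chayes and Kotecký [9]. The function $\Phi$ below is a rescaled form of the one in [9].

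The entropy is $S=\ln\Omega$, and $1/T=\partial S/\partial E$. We subtract the energy of the charged freeze-out sphere and write $\mathcal E=E-Z^2/2R=N\varepsilon$. If $\epsilon^*$ is the excitation energy per atom of the charged parent cluster, then for $Z=O(N^{2/3})$

$$
\varepsilon=\epsilon^*+\kappa\frac{Z^2}{N^{4/3}}+O(N^{-1/3}),\qquad \kappa=\frac12\Big(\frac1{r_s}-\frac1{r_f}\Big). \tag{2}
$$

Put $\ell=\ln N$ and $r_L=\exp(2\ell^{3/4})=N^{o(1)}$. A fragment is *heavy* if its radius exceeds $r_L$, and *light* otherwise. Let $M$ be the total mass of the heavy fragments, and define

$$
\Phi(\xi)=\min_{\nu\ge0}\Big[\tfrac12(2\xi-\nu)^2+\tfrac32\nu^{2/3}\Big].
$$

At $\xi=1$ the minimizer jumps from $0$ to $1$, and $\Phi'$ drops from $4$ to $2$.

**Theorem.** *Fix $0<\eta<1/2$ and $\varepsilon_{\max}$, and let $r_f$ be sufficiently large. There are positive constants $\varepsilon_t,T_t,x_c,\mu_c,B$, determined by the neutral system, for which the following holds as $N\to\infty$. It holds uniformly in $Z\le\zeta N^{2/3}$ for every fixed $\zeta$. Statements about masses hold with probability tending to one.*

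*(i) For $\varepsilon$ in a compact subset of $(0,\varepsilon_t)$, we have $M=(m+o(1))V$, where $m>0$ solves the neutral lever rule (13). One residue contains at least $(1-\eta)M$ atoms.*

*(ii) For $\varepsilon$ in a compact subset of $(\varepsilon_t,\varepsilon_{\max}]$, all but $o(N^{1/2})$ atoms are in light fragments.*

*(iii) For $\varepsilon=\varepsilon_t-\xi x_cN^{-1/4}$ with $|\xi|\le1/\eta$,*

$$
\big|S-A_{N,Z}-\mathcal E/T_t+BN^{1/2}\Phi(\xi)\big|\le\eta BN^{1/2}, \tag{3}
$$

*where $A_{N,Z}$ does not depend on the energy. If $\xi\le1-\eta$, then $M=o(N^{3/4})$. If $\xi\ge1+\eta$, the largest fragment has at least $(1-\eta)\mu_cN^{3/4}$ atoms. The window contains energies $E'<E''$ with*

$$
T(E')-T(E'')\ge(1-\eta)\,\frac{2BT_t^2}{x_c}\,N^{-1/4}. \tag{4}
$$

Equation (4) is the S-shape that signals a first order transition in [1], and its right side does not contain $Z$. By (2), the transition lies at

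$$
\epsilon_t^*=\varepsilon_t-\kappa\frac{Z^2}{N^{4/3}}-(1\pm\eta)x_cN^{-1/4}.
$$

It reaches $\epsilon^*=0$ at the critical charge

$$
Z_c=\Big(\frac{\varepsilon_t}{\kappa}\Big)^{1/2}N^{2/3}\Big[1-(1\pm\eta)\frac{x_c}{2\varepsilon_t}N^{-1/4}\Big]. \tag{5}
$$

If $Z/Z_c$ tends to a limit in $(0,1)$, a macroscopic residue is present at $\epsilon^*=0$, and heating removes it through a first order transition. If the limit exceeds one and $\varepsilon\le\varepsilon_{\max}$, the cluster explodes into light fragments already at $\epsilon^*=0$. There is no critical end point in between.

The reason is that charge in a metal, unlike in a nucleus, is not tied to mass. It collects on light fragments along the wall and forms a Faraday cage. The free energy of this layer is of order $N^{2/3}$, much larger than the entropy $N^{1/2}$ of the S-shape. The proof must therefore show that the layer neither bends the entropy nor helps a residue to form. Appendices A and B contain the electrostatic estimates, Appendix C treats the neutral gas, and Appendix D combines them.

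The leading shift, which is the analogue of [6], needs no diluteness. Displaying the freeze-out radius as a second argument, we show in Appendix A that for every $r_f$ and large $N$

$$
e^{-\Delta}\,\Omega_{N-k,0}(\mathcal E-\Delta;R-2\ell)\le\Omega_{N,Z}(E;R)\le e^{\Delta}\,\Omega_{N,0}(\mathcal E+\Delta;R), \tag{6}
$$

with $k=O(N^{2/3})$ and $\Delta=O(N^{2/3}\ell^2)$.

We can compare this shift with [1]. For $r_s=2.1$ Å and $r_f=3.85$ Å one has $\kappa=1.56$ eV. Fixing the constant by the transition of $\mathrm{Na}_{70}^{2+}$ near $0.40$ eV gives

$$
\epsilon_t^*\approx(0.422-0.0054\,Z^2)\ \mathrm{eV}.
$$

This yields $0.08$ eV for $Z=8$ and $Z_c\approx8.8$. For $d=1$ Å, [1] reports $0.09$ eV and the loss of the transition at $Z=9$. The comparison is only an illustration. Our error terms are not small at $N=70$, and we do not claim that $r_f=3.85$ Å is large enough for the theorem.

We conclude that in a dilute freeze-out volume the charge displaces the fragmentation transition without weakening it. The fine structure (3) at higher densities remains open. So does the question whether a real explosion is slow enough to sample the phase space (1).

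## Appendix A: Exact polarization and screening

Throughout, $N$ is large, $Z\le\zeta N^{2/3}$, and $\beta$ lies in a compact subset of $(0,\infty)$. The constants $C,c>0$ do not depend on $N$, $Z$ or the configuration.

Let $I(u)=(8\pi)^{-1}\int|\nabla u|^2$. By Dirichlet's principle, $U$ is the maximum of $\sum z_i\phi_i-I(\phi)$ over functions that vanish at infinity and take a constant value $\phi_i$ on each fragment. Substituting $\phi=Z/\max(|x|,R)+u$ gives

$$
W:=U-\frac{Z^2}{2R}=\max_uJ_z(u),\qquad J_z(u)=\sum_iz_iu_i-Z\langle u\rangle-I(u), \tag{7}
$$

where $\langle u\rangle$ is the average over the wall. Hence $W\ge0$, and adding a neutral fragment cannot increase $W$. The charge partition function

$$
G(\omega)=\sum_z\exp\Big(-\beta\Big[W+\sum_i j_{n_i}(z_i)\Big]\Big)
$$

therefore increases when fragments are added.

Fix a maximal family of disjoint balls of radius $\ell$ that touch the wall from inside, and call them *cells*. A configuration is *lined* if every cell meets a fragment. Let $\|z-z'\|$ be the number of unit charges that must be moved to turn $z$ into $z'$.

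**Lemma 1.** *Let $\tilde z$ be a charge state on a lined configuration. There is a state $z'$ whose maximizer $u$ in (7) satisfies*

$$
|u|\le\lambda:=C\ell^2,\qquad \sum_i(\tilde z_i-z_i')u_i\ge2\ell^2\|\tilde z-z'\|.
$$

*In particular $W(z')=\frac12\sum z_i'u_i\le\lambda Z$.*

*Proof.* Let $z'$ minimize $U(z')+3\ell^2\|\tilde z-z'\|$, and let $\phi$ be its potential. The coefficients of potential are nonnegative, and the diagonal ones are at most $1/r_s$. Moving a charge from $i$ to $k$ thus changes $U$ by at most $\phi_k-\phi_i+1/r_s$.

If $i$ has lost charge and $k$ has gained charge, moving one unit back cannot lower the minimized sum. Hence $\phi_i-\phi_k\ge2\ell^2$, which proves the second claim. In the same way $\phi_i-\phi_k\le4\ell^2$ for every charged $i$ and every $k$. The maximum of $\phi$ is attained on a charged fragment, so $\phi\le\phi_{\min}+4\ell^2$ everywhere, where $\phi_{\min}=\min_k\phi_k$.

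Let $q$ be the largest probability that Brownian motion started on the wall never hits a fragment. Because the configuration is lined, the motion hits one with probability at least $c/\ell$ before it has moved a distance $C\ell$. From that distance it avoids the freeze-out sphere forever with probability at most $C\ell/R$. Thus $q\le(1-c/\ell)(q+C\ell/R)$, and $q\le C\ell^2/R$.

Inside the sphere $\phi\ge(1-q)\phi_{\min}$. Since $\langle\phi\rangle=Z/R\le CR$, it follows that $\phi_{\min}\le CR$ and $\phi\ge\phi_{\min}-C\ell^2$ there. So $u$ varies by at most $C\ell^2$ inside the sphere. It has $\langle u\rangle=0$ and is harmonic outside, which gives the first claim. ∎

For a set $A$ of fragments of $\omega$, let $\mathrm{Cap}(A)$ be the minimum of $I(\psi)$ over functions $0\le\psi\le1$ that equal $1$ on $A$, are constant on every fragment of $\omega$, and vanish for $|x|\ge R$.

**Lemma 2 (screening).** *If $\omega'$ is lined and contains $\omega\setminus A$, then*

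$$
G(\omega)\le2\,e^{C\ell^4\mathrm{Cap}(A)}\,G(\omega').
$$

*Proof.* Given $z$ on $\omega$, move the charge $z(A)$ carried by $A$ to a fixed fragment of $\omega'$. Apply Lemma 1 to the resulting state $\tilde z$, with $\lambda\ge2\ell^2$. The function $\max(u,3\lambda\psi-\lambda)$ is constant on each fragment of $\omega$. It equals $2\lambda$ on $A$ and $u$ on the wall. Using it in (7) gives

$$
\begin{aligned}
W(\omega,z)&\ge J_{\tilde z}(u)+\lambda z(A)-9\lambda^2\mathrm{Cap}(A)\\
&\ge W(\omega',z')+2\ell^2k-9\lambda^2\mathrm{Cap}(A),
\end{aligned}
$$

where $k=z(A)+\|\tilde z-z'\|$. For given $z'$ and $k$ there are at most $(CN)^{2k}$ states $z$, and their $j$-terms differ from that of $z'$ by at most $Ck$. Finally, $\sum_k(CN)^{2k}e^{-\beta k(2\ell^2-C)}\le2$. ∎

*Proof of (6).* For the upper bound, use $W\ge0$, $\sum j\ge-CZ$, and the fact that there are at most $(N+Z)^Z$ charge states.

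For the lower bound, put one monomer near the centre of each of the $k$ cells and charge these monomers according to Lemma 1. Keep the other fragments neutral and inside radius $R-2\ell$. Then $W+\sum j\le C\ell^2Z$. Restricting the kinetic energy of the monomers to $[0,k]$ leaves them a weight of at least $e^{-Ck}$. ∎

## Appendix B: Capacities in an arbitrary packing

Call a fragment *tiny* if $n\le\ell^3$, and put $K=\exp(\ell^{1/3})$. This number exceeds every power of $\ell$.

**Lemma 3.** *(a) If all fragments are light and $A$ consists of those contained in $|x|\le R-s$, then $\mathrm{Cap}(A)\le Cr_L^2R^2/s$.*

*(b) Suppose that all radii are at most $R/2$. There is a set $A$, containing all heavy fragments and no tiny ones, with*

$$
\mathrm{Cap}(A)\le C\ell K^{-1/2}\sum_{i\in A}r_i^2 .
$$

We use path lengths for which travel inside a fragment is free, as in Schramm's transboundary extremal length [10]. Paths may be assumed to cross each fragment at most once, along a straight segment.

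*Proof of (a).* Each fragment on a path from the wall is preceded by at least a length $d$ of vacuum. A path that reaches depth $s$ thus has vacuum length at least $s'=s/(1+2r_L/d)$. Let $\psi$ be the vacuum distance from the wall, divided by $s'$ and cut off at $1$. Then $|\nabla\psi|\le1/s'$, and the gradient vanishes beyond depth $s$. ∎

*Proof of (b).* Put $P=r_L^{1/2}$ and $t=P^{3/2}$. Let $S_0$ be the sum of $r_i^2$ over heavy fragments. Let $S_1$ be the same sum over all non-tiny fragments that come within distance $t$ of a heavy one, the heavy ones included. The *collar* of a set is the layer of thickness $d/2$ around it.

*Case 1: $S_1\ge K^{1/2}S_0$.* Let $A$ consist of the fragments counted in $S_1$. Enlarge each heavy ball by $t$. Take the maximum of the functions that equal $1$ on an enlarged ball, or on a fragment meeting the collar of their union, and that fall linearly to zero across the respective collar. Cut this off linearly within distance $d$ of the wall. The result is an admissible $\psi$.

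Consider a heavy ball of radius $r$. At most $Cr^2/b^2$ light fragments with radii in $[b,2b]$ meet the collar of its enlargement, because they lie in a shell of volume $Cr^2b$. There are $O(\ell)$ dyadic values of $b$. The cutoff at the wall costs at most $Cr^2$ per heavy ball. Hence $I(\psi)\le C\ell S_0\le C\ell K^{-1/2}S_1$.

*Case 2: $S_1<K^{1/2}S_0$.* Let $A$ be the set of heavy fragments. A point in the collar of a non-tiny fragment $i$ is a *contact point* if it lies within $r_i/K$ of the wall or of another fragment at least as large as $i$. By volume counting, the number of such neighbours is bounded. Each of them, and the wall, contributes a cap of solid angle $O(1/K)$. The contact points of $i$ therefore have volume at most $Cr_i^2/K$.

Define a line element $g$ by

- $g=0$ inside fragments,
- $g=2/d$ at contact points,
- $g=2/(Kd)$ at the other collar points of non-tiny fragments,
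- $g=1/P$ elsewhere.

Let $\psi=(1-\mathrm{dist}_g(x,A))_+$. Consider a path from $A$ of $g$-length less than $1$. It enters at most $K$ non-tiny fragments. Its vacuum length is at most $P$, so its length outside the non-tiny fragments is at most $P_1=C\ell P$.

Suppose the path joins two objects of radius at least $b\ge2KP_1$, where the wall counts as infinitely large. Then it meets, between them, a non-tiny fragment of radius at least $b/4K^2$. Otherwise its length between them would be at most $P_1+2Kb/4K^2\le b/K$. It would then cross the collar of the smaller object entirely through contact points, at a cost of at least $1$.

We iterate this statement $J$ times, where $J$ is the least integer with $2^J>K+1$. Two objects of radius at least

$$
b_*=2KP_1(4K^2)^J=P^{1+o(1)}
$$

would be separated by $2^J-1>K$ non-tiny fragments, which is impossible. The starting fragment has radius larger than $b_*$. So the path never reaches the wall, and its length after leaving $A$ is at most $P_1+2Kb_*<t-d$.

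Thus $\psi$ is admissible and is supported within $t-d$ of $A$. Since $|\nabla\psi|\le g$,

$$
I(\psi)\le C\big(S_1/K+S_0t/P^2\big)\le CK^{-1/2}S_0 .\qquad∎
$$

## Appendix C: The neutral fragment gas

In this appendix the constants are also independent of $\rho$. For $\theta=(\alpha,\beta)$ define

$$
y_n=\gamma_n\beta^{-D_n}e^{\alpha n-\beta\sigma_n},\qquad y=y_1,\qquad h=\alpha-c_b\ln\beta,
$$

and $y(\omega)=\prod y_{n_i}$. Fix $\beta_0$ with $D_1/\beta_0>\varepsilon_{\max}$. We work in the region $\beta\ge\beta_0$, $h<1$, with $y$ small.

Let $h_\pm=\max(\pm h,0)$ and $Y=h_-+\beta\sigma_1$. Then $-\ln y=Y+O(\ln Y)$. For $n\ge2$ we have $\sigma_n-\sigma_1\ge cn^{2/3}$, so that $nh_-+\beta\sigma_n\ge Y(1+cn^{2/3})$. Consequently, for some $c_1>0$,

$$
y_ne^{-nh_+}\le y^{1+2c_1n^{2/3}}\qquad(n\ge2). \tag{8}
$$

Large activities need not be small, so we use the contour method of Pirogov and Sinai with truncated weights [11]. Divide $y_n$ by the partition function of fragments contained in a ball of radius $r_n$, and call the quotient $w_n$. The partition function in any region is then that of a gas of spheres with weights $w_n$, in which two spheres are either nested or at least $d$ apart. This follows by summing over the interiors of the outermost spheres. The relative positions forbidden to spheres $n$ and $n'$ have volume at most $C(nn')^{2/3}$.

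Let $b_n=y^{1+c_1n^{2/3}}$. Set $\hat w_1=y$ and $\hat w_n=b_n\chi(w_n/b_n)$ for $n\ge2$. Here $\chi$ is smooth, $\chi(s)=s$ for $s\le1$, $0\le\chi(s)\le\min(s,2)$, and $\chi$ is constant for $s\ge3$. The $k$-th derivatives of $\hat w_n$ in $\theta$ are bounded by $Cn^kb_n$, because the ball holds at most $n$ atoms.

We use the following form of the Kotecký–Preiss theorem [12]. Suppose that for each sphere $n$ the integral of $\hat w_{n'}e^{2n'^{2/3}}$ over incompatible spheres is at most $n^{2/3}$. Then the logarithm of the partition function is an absolutely convergent sum over connected clusters. The terms rooted at a given sphere $n$, each multiplied by $\exp\sum n_i^{2/3}$, have absolute sum at most $\hat w_ne^{2n^{2/3}}$.

For small $y$ the hypothesis holds, even with the majorants $2b_n$ and with all weights multiplied by $y^{-1/4}$. The extent of a cluster is at most $C\sum n_i^{2/3}$, and derivatives only produce powers of $\sum n_i$.

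Let $p(x;\Lambda)$ be the sum of the terms in a region $\Lambda$ that are rooted at $x$, and put $p=p(x;\mathbb R^3)$. The logarithm of the truncated partition function is $\int_\Lambda p(x;\Lambda)\,dx$. For $k\le3$ we obtain

$$
\big|\partial_\theta^k[p(x;\Lambda)-p(x;\Lambda')]\big|\le Cy\,e^{-c\,\mathrm{dist}(x,\Lambda\triangle\Lambda')},\qquad \partial_\theta^k(p-y)=O(y^{1+c}). \tag{9}
$$

Define the supersaturation $a=h-vp$. Since $\hat w_n\le w_n$, the denominator of $w_n$ is at least $\exp(pvn-Cyn^{2/3})$. It is also at least $1$. By (8), therefore, $w_n\le b_n$ whenever $n\ge2$ and $an^{1/3}\le1$.

If $a\le r_s/r_L$, no light sphere is truncated. Omitting the heavy spheres changes $p(x;\Lambda)$ and its derivatives by less than any power of $1/N$. So (9) describes the true partition function $\Xi_\Lambda$ of light fragments contained in $\Lambda$. We record two consequences, with $\tau_\pm=\beta\sigma\pm Cy$. For a heavy fragment occupying a ball $\mathcal B$,

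$$
y_n/\Xi_{\mathcal B}\le\exp(an-\tau_-n^{2/3}). \tag{10}
$$

For a ball $\mathcal B'\subset\Lambda$ of radius $r_n+d+1$ and large $n$,

$$
y_n\,\Xi_{\Lambda\setminus\mathcal B'}/\Xi_\Lambda\ge\exp(an-\tau_+n^{2/3}). \tag{11}
$$

By (9), the vapour has the density and energy density

$$
\rho_g=\partial_\alpha p=y+O(y^{1+c}),\qquad -\partial_\beta p=y(\sigma_1+D_1/\beta)+O(y^{1+c}). \tag{12}
$$

On the curve $a=0$ we have $d\ln\rho_g/d\beta=-\sigma_1+O(1/\beta)$. For small $\rho$ there is thus a unique point $\theta_t$ on it with $\rho_g=\rho$. It has $\beta_t=1/T_t\sim\sigma_1^{-1}\ln(1/\rho)$. We define $\varepsilon_t=-\partial_\beta p(\theta_t)/\rho$.

The lever rule, with $m$ condensed atoms per unit volume, reads

$$
(\rho,-\rho\varepsilon)=\nabla p+m\nabla a,\qquad \nabla a=(1,-c_b/\beta)-v\nabla p. \tag{13}
$$

Along $a=0$ with $\beta>\beta_t$ it gives $m=(\rho-\rho_g)/(1-v\rho_g)\in(0,\rho]$, and $\varepsilon\to0$ as $\beta\to\infty$. Every $\varepsilon\in(0,\varepsilon_t)$ is therefore attained with $a=0$ and $m>0$.

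Along the isochore $\rho_g=\rho$, bounded values of $\beta$ have $a<0$ when $\rho$ is small. For large $\beta$ we have $da/d\beta=\sigma_1+O(1/\beta)+O(\rho^c)>0$. Hence $a<0$ for $\beta_0\le\beta<\beta_t$. By (12), every $\varepsilon\in(\varepsilon_t,\varepsilon_{\max}]$ is attained with $a<0$ and $m=0$.

Finally, at $\theta_t$ put

$$
Q=\rho(\nabla^2p)^{-1},\qquad \mathbf e=(0,1),\qquad \mathbf g=\nabla a,
$$

and $q_1=\mathbf e\cdot Q\mathbf e$, $q_2=\mathbf e\cdot Q\mathbf g$, $q_3=\mathbf g\cdot Q\mathbf g$. By (9), $Q$ is positive definite. With $\Delta e=\sigma_1+(D_1-c_b)T_t$, up to relative errors $O(\rho^c)$,

$$
q_1=\beta_t^2/D_1,\qquad q_2=q_1\Delta e,\qquad q_3=1+q_1(\Delta e)^2 .
$$

In particular $q_2>0$, and $k_0:=q_1q_3/q_2^2\to1$ as $\rho\to0$. The constants of the theorem are

$$
\mu_c=\Big(\frac{2\beta_t\sigma}{3q_3}\Big)^{3/4},\qquad x_c=\frac{2q_3\mu_c}{q_2},\qquad B=q_3\mu_c^2 .
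$$

## Appendix D: The entropy of the charged system

Let $\theta_0$ range over a compact set on which $a\le0$, and let $\theta=\theta_0+O(N^{-1/8})$. Then $a(\theta)\le r_s/r_L$. Write $X=(N,-\mathcal E)$, and let $\omega_s$ consist of the fragments not contained in $|x|\le R-s$. Our reference partition function is

$$
\Xi^*(\theta)=\int_{\rm lined,\ light}d\omega\;y(\omega)\,G(\omega_{R/2}).
$$

In this ensemble the charges and kinetic energies have their canonical distributions.

### The charged layer does not bend the entropy

We claim that

$$
\nabla\ln\Xi^*=V\nabla p+O(N^{0.71}). \tag{14}
$$

Divide the freeze-out sphere into the core $|x|\le R/2$, shells between the depths $s$ and $2s$, and an outermost layer of thickness of order $N^{1/24}$.

Fix a shell and condition on all fragments not contained in it. The remaining ones form a neutral gas in some region $\Lambda$, reweighted by $G(\omega_{R/2})$. By Lemmas 2 and 3(a), this factor lies between $G(\omega_s)$ and $G(\omega_s)\exp(N^{o(1)}R^2/s)$, and $G(\omega_s)$ is fixed by the conditioning.

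Let $F$ be a component of $(\text{mass},-\text{energy})-|\Lambda|\nabla p$ for the fragments in $\Lambda$, not counting the charge energy. The region $\Lambda$ differs from the shell only within $Cr_L$ of its boundary. By (9), the neutral gas therefore satisfies

$$
\ln\langle e^{\pm F/s}\rangle\le C\big(R^2r_L/s+|\Lambda|/s^2\big)\le N^{o(1)}R^2/s .
$$

The same bound holds after reweighting. Jensen's inequality gives $\langle|F|\rangle\le N^{o(1)}R^2$. The core is treated in the same way, without reweighting.

The fragments in the outermost layer or across a dividing surface have total mass $O(N^{17/24})$ and a mean energy of that order. The mean charge energy is $O(\ell^2Z)$, by Lemma 1 and the bound $(CN)^Z$ on the number of charge states. Summing over the $O(\ell)$ shells proves (14). It also shows that the mass and energy of $\omega_{R/2}$ have a mean absolute deviation $O(N^{0.71})$ from the values given by $\frac78V\nabla p$.

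### Upper bound

Let $\Sigma$ be the sum of $n_i^{2/3}$ over the heavy fragments. Let $\Omega(M,\Sigma)$ be the part of (1) with given $M$ and with $\Sigma$ in a given unit interval. We claim that

$$
\ln\Omega(M,\Sigma)\le\ln\Xi^*(\theta)-\theta\cdot X+a(\theta)M-\tau_-\Sigma+o(N^{1/2}). \tag{15}
$$

Since $E^{D-1}/\Gamma(D)\le\beta^{1-D}e^{\beta E}$, it suffices to estimate $e^{-\theta\cdot X}\int d\omega\,y(\omega)G(\omega)$ over the configurations in question.

For each $\omega$ take the set $A$ of Lemma 3(b). Replace each of its fragments by a gas of light fragments contained in the same ball, and call the result $\omega'$. Let $G^\sharp(\omega')$ be the infimum of $G$ over lined configurations containing $\omega'$. Such configurations exist, since monomers can be put into empty cells. Lemmas 2 and 3(b) give

$$
G(\omega)\le2\exp\Big[o\Big(\sum_{i\in A}n_i^{2/3}\Big)\Big]G^\sharp(\omega').
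$$

Integrate over the replacement gases, and then drop all restrictions on $\omega'$ that come from $A$. Each fragment of $A$ is left with the weight $y_n/\Xi_{\mathcal B}$ times $e^{o(n^{2/3})}$.

The light members of $A$ have $n>\ell^3$ and weights at most $e^{-cn^{2/3}}$. Their total contribution is at most $\exp(V\sum_{n>\ell^3}e^{-cn^{2/3}})=1+o(1)$. For the heavy members we use (10). Their positions and masses contribute at most $VN=e^{o(n^{2/3})}$ each. The terms $o(n^{2/3})$ are absorbed by enlarging the constant in $\tau_-$.

There remains $\int_{\rm light}d\omega'\,y(\omega')G^\sharp(\omega')$. The function $G^\sharp$ increases when fragments are added, and an empty cell can be filled with monomers of total weight at least $e^{c\ell^3}$. The configurations with a given empty cell thus carry at most a fraction $e^{-c\ell^3}$ of the integral. So the lined configurations carry at least half of it. On these $G^\sharp=G$, and Lemmas 2 and 3(a) give $G(\omega')\le\exp(N^{1/3+o(1)})G(\omega'_{R/2})$. This proves (15).

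### Lower bound

Suppose that $0\le M\le N$ and $X=V\nabla p(\theta)+M\nabla a(\theta)+o(N^{3/4})$. We claim that

$$
\ln\Omega\ge\ln\Xi^*(\theta)-\theta\cdot X+a(\theta)M-\tau_+M^{2/3}-o(N^{1/2}). \tag{16}
$$

For a configuration with charges, call the sum of its potential energy and $D/\beta$ its *mean energy*. By Markov's inequality, at least half of $\Xi^*$ comes from charged outer parts $\omega_{R/2}$ whose mass and mean energy are within $N^{0.72}$ of the values given by $\frac78V\nabla p$. Fix such an outer part and a number $\delta_0>0$.

In the core, reserve a central cavity $\mathcal B'$ as in (11) for a fragment of mass $M+\delta_0N^{1/2}$. It fits because $r_f$ is large. Fill the rest of the core with neutral light fragments. By (9) and the hypothesis on $X$, the total expected mass and mean energy, including a residue of mass $M$, differ from $N$ and $\mathcal E$ by $o(N^{3/4})$.

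The mass of the core gas has a variance of order $N$ and a third cumulant $O(N)$, uniformly near $\theta$. We can therefore shift $\alpha$ in the core by $o(N^{-1/4})$ so that the expected number of atoms left for the residue is $M+\frac12\delta_0N^{1/2}$. The same bounds give a central limit theorem.

With probability bounded away from zero, the number $n$ of atoms left over lies strictly between $M$ and $M+\delta_0N^{1/2}$, and the mean energy of the core gas is within $N^{0.6}$ of its expectation. Undoing the shift of $\alpha$ costs a factor $e^{-o(N^{1/2})}$ on this event.

Put these $n$ atoms into one neutral fragment in the cavity. The mass is now exactly $N$. By (11), the cavity and its fragment contribute at least $\exp(aM-\tau_+M^{2/3}-C\delta_0N^{1/2})$.

The neutral core can only lower $W$. Ignoring this decrease gives a lower bound $E'_{\rm kin}=D/\beta+o(N^{3/4})$ on the kinetic energy. Since $D$ is of order $N$, Stirling's formula yields

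$$
\frac{(E'_{\rm kin})^{D-1}}{\Gamma(D)}\ge\beta^{-D}\exp\big(\beta E'_{\rm kin}-o(N^{1/2})\big).
$$

Summing over the outer parts and letting $\delta_0\to0$ proves (16).

### Proof of the theorem

Only polynomially many pairs $(M,\lfloor\Sigma\rfloor)$ occur, so it suffices to compare (15) with (16). We also use that the largest fragment has mass at least $(M/\Sigma)^3$ when $M>0$.

*(ii)* Choose $\theta_0$ from (13) with $m=0$ and $a<0$. Then (15) and (16) at $\theta_0$ give $M=o(N^{1/2})$.

*(i)* Choose $\theta_0$ and $m>0$ from (13), so that $a=0$. Apply (16) at $\theta_0$ with $M=mV$, and (15) at $\theta_0\pm N^{-1/8}\nabla a$. By (14), the relative weight of a given $M$ is at most

$$
\exp\big(-cN^{-1/8}|M-mV|+CN^{3/4}\big).
$$

Thus $M=mV+O(N^{7/8})$. Next, (15) at $\theta_0$ gives $\Sigma\le(\tau_+/\tau_-+o(1))M^{2/3}$. Since $\tau_+/\tau_-\to1$ as $\rho\to0$, the claim follows.

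*(iii)* Here $X=V\nabla p(\theta_t)+\xi x_cN^{3/4}\mathbf e$. Write $M=\nu\mu_cN^{3/4}$ and $\Sigma=\varsigma\mu_c^{2/3}N^{1/2}$, so that $\varsigma\ge\nu^{2/3}$.

Using $\theta=\theta_t-N^{-1/4}\mathbf g$ in (15) shows that values of $\nu$ above a large constant are negligible. For bounded $\nu$ choose

$$
\theta=\theta_t+N^{-1/4}Q(\xi x_c\mathbf e-\nu\mu_c\mathbf g).
$$

This satisfies the hypothesis of (16). In integrating (14) from $\theta_t$ to $\theta$ we make an error $O(N^{0.46})$. With $A_{N,Z}=\ln\Xi^*(\theta_t)-\alpha_tN$, a second order expansion turns both bounds into

$$
A_{N,Z}+\beta_t\mathcal E-BN^{1/2}\Big[2k_0\xi^2-2\xi\nu+\frac{\nu^2}2+\frac32\,\frac{\tau_\pm}{\beta_t\sigma}\,\varsigma+o(1)\Big]. \tag{17}
$$

The upper bound has $\tau_-$. The lower bound has $\tau_+$ and $\varsigma=\nu^{2/3}$. As $\rho\to0$, both $k_0$ and $\tau_\pm/\beta_t\sigma$ tend to $1$. Minimizing the bracket proves (3), with an error that can be made as small as we like.

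We have $\nu/2+\frac32\nu^{-1/3}\ge2$. For $\xi\le1-\eta$ and small $\rho$, the bracket of the upper bound therefore exceeds that of the lower bound at $\nu=0$ by at least $\eta\nu-o(1)$. Hence $M=o(N^{3/4})$.

For $\xi\ge1+\eta$ the limiting bracket has the unique minimizer $\nu=\nu(\xi)>1$, $\varsigma=\nu(\xi)^{2/3}$. For small $\rho$ the probability concentrates near this point. So $(M/\Sigma)^3\ge(1-\eta)\mu_cN^{3/4}$.

Finally, take two short intervals of $\xi$ on either side of $1$, on which the chord slopes of $\Phi$ are close to $4$ and $2$. Choose $\rho$ so small that the error in (3) is small compared with their lengths. Since $d\mathcal E=-x_cN^{3/4}d\xi$, the mean value theorem gives energies $E'<E''$ with

$$
\frac1{T(E'')}\approx\beta_t+\frac{4B}{x_c}N^{-1/4},\qquad \frac1{T(E')}\approx\beta_t+\frac{2B}{x_c}N^{-1/4},
$$

where the last terms have arbitrarily small relative errors. This proves (4). ∎
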